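# Steady-State Approximations of Arbitrary Accuracy at Polylogarithmic Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give conditions under which the stationary distribution of a multidimensional Markov chain can be computed to total variation error $\epsilon$ in time polynomial in $\log(1/\epsilon)$ and $\log(1/\delta)$, where $1/\delta$ is the size of its fluctuations. The result holds in every fixed dimension, for rates that are piecewise polynomial on a polyhedral partition. It allows kinks, reflecting boundaries, switching surfaces, and state space collapse. The main hypothesis is that the stationary chain moves a distance of order $t^{1/2}$ in time $t$. This exponent is sharp: with any larger one, the problem is PSPACE-hard. We verify the hypotheses for many-server queues with phase-type service, for MaxWeight networks without resource pooling, and for a class of multiclass priority networks.

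## 1. Introduction

We construct a sequence of approximations for the stationary distribution of a Markov chain on $\mathbb Z^d$. It reaches any prescribed accuracy at a cost that grows only polylogarithmically with the size of the system. We prove this for a general class of chains and apply the result to three models: the $M/Ph/N+M$ queue, a network under MaxWeight scheduling, and a multiclass network under static priorities.

Let $X$ be a continuous-time Markov chain with generator $G$ and stationary distribution $\pi$, centered so that its fluctuations have size $1/\delta$. In a network of single servers, $\delta$ is the spare capacity $1-\rho$. In a queue with $N$ servers, it is about $N^{-1/2}$. The number of relevant unknowns in the balance equations $\pi G=0$ is a power of $1/\delta$. A diffusion approximation removes this dependence on $\delta$, at the price of an error that is typically of order $\delta$.

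Braverman, Dai, and Fang (2024) showed that the price can be lowered without losing the savings. Working in one dimension, they absorb higher-order terms of the generator into the diffusion coefficient, and they prove an error of order $\delta^2$ for the Erlang-C model. They leave open how to treat several dimensions and how to guarantee higher orders of accuracy.

We obtain both by changing the form of the approximation. The rates of a queueing model switch from one formula to another across finitely many hyperplanes. We divide the state space into cells whose width is $1/n$ times their distance to these hyperplanes, and let $\mathcal V_n$ be the space of functions that are polynomials of degree at most $n$ on each cell. Our approximation is
$$
\pi_n=\arg\min\Big\{\|\varphi G\|_2:\ \varphi\in\mathcal V_n,\ \sum_x\varphi(x)=1\Big\}. \tag{1}
$$
Theorem 1 states that, once $n$ exceeds a power of $\log(1/\delta)$,
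$$
\|\pi_n-\pi\|_1\le \exp(-n^{c}),
$$
and that $\pi_n$ can be computed in time polynomial in $n$ and the bit length of the model. For every $k$, an error of $\delta^k$ therefore costs only a power of $\log(1/\delta)$. Small tail probabilities, which motivate the moderate-deviations bounds of Braverman, Dai, and Fang, are covered as well. An event of probability $e^{-z}$ is computed with small relative error at a cost polynomial in $z$.

The reason for this accuracy is the following. A chain that moves diffusively needs time about $w^2$ to reach a hyperplane at distance $w$. During that time its own noise smooths its distribution on scale $w$, in every direction parallel to the nearer hyperplanes. The argument requires no information about what happens at those nearer hyperplanes. It thus treats kinks, reflection, and state space collapse in the same way, and it never refers to a limiting diffusion.

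Our contribution is to show that diffusive motion, together with mild stability and noise conditions, makes the chain itself tractable. Theorem 2 gives a converse: a displacement of order $t^{1/2+\varepsilon}$ already permits PSPACE-hard instances.

There are limitations. The function $\pi_n$ is not the density of a diffusion. The degree of our polynomial time bound grows with $d$, and we make no claim about practical running times. We also need bounded lattice jumps, which excludes the hospital and AR(1) models of Braverman, Dai, and Fang.

### 1.1. Literature Review

*Steady-state diffusion approximations.* Gurvich (2014a) and Braverman and Dai (2017) proved errors of order $\delta$ for multidimensional many-server models. Higher-order results are available for the $M/G/1$ queue (Chatterjee et al. 2026) and for mean-field models with smooth drift (Gast et al. 2019, Ying 2026). We use the Poisson equation of the chain rather than that of a diffusion, as in Braverman (2022).

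*Computing stationary distributions.* With one unbounded coordinate, fast algorithms are given by Latouche and Ramaswami (1993) and Etessami et al. (2010). In several dimensions, Zhang and Gurvich (2020) aggregate onto a graded grid whose size is still a power of the number of states. Kazeev and Schwab (2015) obtain compact tensor representations for product-form reaction networks. Gamarnik (2007) used counter machines to prove undecidability results for stationary probabilities of constrained random walks, and Theorem 2 uses a noisy version of that idea. We know of no earlier polylogarithmic bound for the three models treated here.

*Methods that we borrow.* Dai and Harrison (1992) and Dai and He (2013) solve the stationary equation of a diffusion by least squares. Graded meshes with high polynomial degree come from the $hp$ finite element method (Guo and Babuška 1986), and polynomial Galerkin methods on the integers go back to Deuflhard and Wulkow (1989). Extracting fair coins from a lattice distribution is a device of Mineka (1973) and McDonald (1979).

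### 1.2. Notation and Organization of the Paper

We write $|x|$ for the maximum norm, $\|x\|$ for the Euclidean norm, and $\mathbf 1$ for a vector of ones. For a process $\xi$, put $\xi^*(t)=\sup_{r\le t}|\xi(r)|$. Positive constants $c,C$ may change between occurrences. They depend on the family of chains, but not on the member. Section 2 contains the general results, and Sections 3–5 treat the models. The proofs follow the conclusion.

## 2. Deriving the Approximations

Fix a finite set of jumps $\mathcal L\subset\mathbb Z^d\setminus\{0\}$, a finite list of vectors $a_j\in\mathbb Z^d$ that begins with the unit vectors $e_1,\dots,e_d$, and an integer $K\ge2$. A chain is specified by the following data.

- A number $\delta\in(0,1/2]$ and integers $c_j$, with $c_1=\dots=c_d=0$. Put $L_j(x)=a_j\cdot x-c_j$, and let $\sigma(x)$ be the vector of signs ($-$, $0$, or $+$) of the $L_j(x)$.
- A set of sign vectors. The state space $S$ consists of the $x\in\mathbb Z^d$ whose sign vector lies in this set.
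- For each sign vector $\sigma$ and each $\ell\in\mathcal L$, a number $\bar q^\sigma_\ell\in[0,K]$ and a polynomial $r^\sigma_\ell$ whose degree and coefficients are bounded by $K$.

The chain jumps from $x\in S$ to $x+\ell$ at rate
$$
\bar q_\ell^{\sigma(x)}+\delta\, r_\ell^{\sigma(x)}(\delta x). \tag{2}
$$
These rates must be nonnegative and must vanish when $x+\ell\notin S$. A discrete-time chain with matrix $P$ is treated through $G=P-I$.

Call the jump from $x\in\mathbb Z^d$ to $x+\ell$ *strong* if $\bar q_\ell^{\sigma(x)}\ge1/K$. Write $x\to_k y$ if at most $k$ strong jumps lead from $x$ to $y$. We require that
$$
x\to_K x+\ell\quad\text{whenever } r_\ell^{\sigma(x)}\not\equiv0 . \tag{3}
$$
Thus a slow transition, such as an abandonment, can be imitated by a few fast ones.

**Definition 1.** A family of such chains is *diffusive* if, after enlarging $K$ if necessary, the following hold for every member and every $s\ge\max\{K,\log(1/\delta)\}$.

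**(A1) Stability.** The chain is nonexplosive, and the hitting time $\tau_o$ of some state $o$ satisfies $\mathbb E_x\tau_o\le(|x|+1/\delta)^K$ for all $x\in S$. Moreover, $\pi(|x|>s^K/\delta)\le e^{-s}$.

**(A2) Diffusive motion.** For all integers $1\le t\le\delta^{-2}$,
$$
\mathbb P_\pi\big(|X(t)-X(0)|>s^Kt^{1/2}\big)\le e^{-s}.
$$

**(A3) Noise.** There is a set $S_0\subset S$, not depending on $s$, with
$$
\mathbb P_\pi\big(X(i)\notin S_0\text{ for all integers }0\le i\le s^K\big)\le e^{-s}.
$$
For each $u\in\mathbb Z^d$ there is an integer $k_u$, common to the family, with the following property. If $x\in S_0$ and $|L_j(x)|\ge k_u$ whenever $a_j\cdot u\ne0$, then $x\to_{k_u}y$ and $x\to_{k_u}y+u$ for some $y$.

Condition (A2) is a quantitative form of the tightness needed for a diffusion limit. Condition (A3) asks for noise only in directions parallel to the nearby hyperplanes.

To define $\mathcal V_n$, let $b_0=1$ and $b_{i+1}=b_i+\lceil b_i/n\rceil$. Partition $\mathbb Z$ into $\{0\}$ and the intervals $\pm[b_i,b_{i+1})$. Two points of $\{x\in S:|x|\le n/\delta\}$ lie in the same *cell* if, for every $j$, their values of $L_j$ lie in the same interval. In that case
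$$
|L_j(x)-L_j(x')|\le|L_j(x')|/n\quad\text{for all } j. \tag{4}
$$
The space $\mathcal V_n$ consists of the functions that vanish off the cells and are polynomials of degree at most $n$ on each cell. The cells are cut out by $O(n\log(n/\delta))$ hyperplanes, so $\dim\mathcal V_n=O\big(n^{2d}\log^d(n/\delta)\big)$.

### 2.1. The $\pi_n$ Approximation Error

For $|h|\le1$, the function $f_h(x)=\mathbb E_x\int_0^{\tau_o}(h(X(t))-\pi h)\,dt$ solves the Poisson equation $Gf_h=\pi h-h$. Hence $\varphi h-(\pi h)\sum_x\varphi(x)=-(\varphi G)f_h$ for every finitely supported $\varphi$. This identity shows that the minimizer in (1) is unique. For $\varphi$ of total mass one, it also gives
$$
\|\varphi-\pi\|_1\le2\sum_y|(\varphi G)(y)|\;\mathbb E_y\tau_o. \tag{5}
$$
A polynomial bound on the hitting time suffices, because the residual $\pi_nG$ turns out to be much smaller than any power of $\delta$.

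**Theorem 1.** *For every diffusive family there are constants $c,C>0$ such that, for every member and every integer $n\ge(C\log(1/\delta))^C$,*
$$
\|\pi_n-\pi\|_1\le\exp(-n^c).
$$
*If the data, including $\delta$, are rational, then $\pi_n$ can be computed deterministically with a number of bit operations polynomial in $n$ and the bit length of the data.*

**Corollary 1.** *For a diffusive family with rational data, $\pi$ can be approximated within $\epsilon$ in total variation in time polynomial in the input length and $\log(1/\epsilon)$. The same holds for $\sum_{x\in A}f(x)\pi(x)$, where $f$ is a fixed rational polynomial and $A$ is a rational polyhedron given in the input.*

### 2.2. The Exponent $1/2$ Is Sharp

**Theorem 2.** *For every $\varepsilon>0$ there is a family with piecewise constant rates that satisfies (A1), (A3), and (A2) with $t^{1/2+\varepsilon}$ in place of $t^{1/2}$, for which approximating $\pi(x_1=1)$ within $1/4$ is PSPACE-hard.*

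Unless P = PSPACE, no algorithm can therefore extend Corollary 1 to a larger exponent.

## 3. Many-Server Model

The $M/Ph/N+M$ queue has $N$ servers, Poisson arrivals at rate $\lambda$, and abandonment at rate $\alpha>0$ per waiting customer. Service times are phase-type with mean one, initial distribution $p$, phase rates $\nu$, and routing matrix $P$. Every phase is visited with positive probability. We fix $\alpha$, the service distribution, and $\beta>0$, and consider the Halfin–Whitt regime $|\lambda-N|\le\beta\sqrt N$.

Let $Z_i$ count the customers in service in phase $i$, and let $Q$ count those waiting. Put $R=(I-P^T)\operatorname{diag}(\nu)$. Choose an integer vector $z^*$ with $\mathbf 1\cdot z^*=N$ and $|z^*-NR^{-1}p|\le1$. We take $X=(Z-z^*,Q)$, divide all rates by $N$, and set $\delta=1/\lceil\sqrt N\rceil$.

**Proposition 1.** *For some $N_0$, these chains with $N\ge N_0$ form a diffusive family.*

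The joint stationary law is thus computable in time polylogarithmic in the number of servers, despite the kink in the drift.

## 4. MaxWeight Model

There are $d$ queues, and queue $i$ has Poisson arrivals at rate $(1-\delta)\lambda_i>0$. A schedule $\mu=(\mu_{ij})$ moves a job from queue $i$ to queue $j$ at rate $\mu_{ij}$, where $j=0$ means departure. The set of schedules is finite, rational, and closed under setting entries to zero.

Put $\omega(\mu)=\sum_{i,j}\mu_{ij}(e_i-e_j)$, with $e_0=0$. In state $x$, the policy of Tassiulas and Ephremides (1992) uses a maximizer of $x\cdot\omega(\mu)$ that serves no empty queue, with ties broken in a fixed order. We assume only that $\lambda$ is dominated by a convex combination of the $\omega(\mu)$.

**Proposition 2.** *For some $\delta_0>0$, these chains with $\delta\le\delta_0$ form a diffusive family.*

No resource pooling is needed. In particular, the result covers an input-queued switch with exponential service times and all ports saturated.

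## 5. Priority Network Model

There are $d$ classes, served at single-server stations under preemptive static priorities. Class $k$ has Poisson arrivals at rate $(1-\delta)\alpha_k\ge0$ and exponential service at rate $\mu_k$. The routing matrix $P$ is transient. We assume that $\lambda=(I-P^T)^{-1}\alpha$ is positive and that $\sum_k\lambda_k/\mu_k=1$ at every station. Let $\mathsf L$ contain the lowest-priority class of each station, and let $\mathsf H$ contain the rest.

Set $A_{kj}=1$ if class $j$ is served at the station of $k$ with priority at least that of $k$, and $A_{kj}=0$ otherwise. Let $T(t)$ be the vector of cumulative service times, and put $Y(t)=t\mathbf 1-AT(t)$. The queue lengths satisfy
$$
X(t)=X(0)+\xi(t)+R\,(Y(t)-\beta t)\ge0. \tag{6}
$$
Here $\xi$ is a martingale, $R=(I-P^T)\operatorname{diag}(\mu)A^{-1}$, and $\beta_k=1-(1-\delta)\sum_jA_{kj}\lambda_j/\mu_j$. Both $T$ and $Y$ are nondecreasing, and $Y_k$ increases only when $(AX)_k=0$. A *fluid solution* satisfies these relations with $\xi=0$ and $\delta=0$.

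We assume the following for some $T_0$. Conditions of this kind underlie the heavy-traffic theory of these networks; see Chen and Zhang (2000), Gurvich (2014b), and Cao et al. (2022).

**(B1)** Every fluid solution with $|X_{\mathsf H}(0)|\le1$ has $X_{\mathsf H}(T_0)=0$.

**(B2)** $R_{\mathsf{HH}}$ is invertible, and $\tilde R=R_{\mathsf{LL}}-R_{\mathsf{LH}}R_{\mathsf{HH}}^{-1}R_{\mathsf{HL}}$ is completely-$\mathcal S$. That is, each principal submatrix maps some positive vector to a positive vector.

**(B3)** Every solution of the Skorokhod problem $z(t)=z(0)+\tilde R(y(t)-t\mathbf 1)\ge0$ with $|z(0)|\le1$ has $z(T_0)=0$.

**Proposition 3.** *Under (B1)–(B3), for some $\delta_0>0$, these chains with $\delta\le\delta_0$ form a diffusive family. The conditions hold for every reentrant line under first-buffer-first-served priorities.*

## 6. Conclusion

In fixed dimension, diffusive motion allows the stationary distribution of the chain to be computed in polynomial time, and any larger displacement exponent permits PSPACE-hard instances. The exponents in our proof are generous. It would be useful to learn how small $n$ can be in practice, and (5) gives a way to certify such computations. Extending the method to unbounded jumps and to general interevent times is another natural problem.

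# Accompanying Proofs

## EC.1. Companion for the General Results

### EC.1.1. Proving Theorem 1

Put $s=\lfloor n^\gamma\rfloor$. Only finitely many constants $C$ occur in this subsection, and none depends on $\gamma$. We take $\gamma>0$ so small, and then the lower bound on $n$ in Theorem 1 so large, that each of them satisfies
$$
C\le s,\qquad s^C\le n^{1/4},\qquad (n/\delta)^C\le e^{s/100}. \tag{EC.1}
$$
We need three lemmas. The first is the main step, and the second follows from it. Both are proved after the theorem.

**Lemma EC.1.** *Fix $u\in\mathbb Z^d\setminus\{0\}$ and $C_0>0$. Let $z\in S$ and an integer $w\ge1$ satisfy $|z|\le2s^K/\delta$ and*
$$
|L_j(z)|\ge nw/C_0\quad\text{whenever } a_j\cdot u\ne0.
$$
*Then some polynomial $p$ of degree less than $s^4$ satisfies $|\pi(z+hu)-p(h)|\le e^{-s/2}$ for all integers $|h|\le w$.*

**Lemma EC.2.** *Some $\varphi\in\mathcal V_n$ satisfies $\|\varphi-\pi\|_1\le e^{-s/3}$.*

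**Lemma EC.3** (Barvinok 1994; De Loera et al. 2006, Section 3). *In fixed dimension, the sum of a rational polynomial over the lattice points of a rational polytope can be computed in time polynomial in the degree and the input length.*

*Proof of Theorem 1.* Normalize the function in Lemma EC.2 to have mass one, so that $\|\varphi-\pi\|_1\le Ce^{-s/3}$. For every element of $\mathcal V_n$, the residual is supported in $\{|y|\le n/\delta+C\}$. This set has at most $(n/\delta)^C$ points. The rates and the mean hitting times on it and its neighbors obey the same bound. Since $\pi G=0$,
$$
\|\pi_nG\|_2\le\|\varphi G\|_2=\|(\varphi-\pi)G\|_2\le(n/\delta)^Ce^{-s/3}.
$$
By (5), Cauchy–Schwarz, and (EC.1), we get $\|\pi_n-\pi\|_1\le e^{-s/4}\le\exp(-n^{\gamma/2})$.

To compute $\pi_n$, list the polynomially many tuples of mesh intervals that can define a cell. Span $\mathcal V_n$ by monomials restricted to cells. Each coefficient of the quadratic form $\|\varphi G\|_2^2$ is a sum of boundedly many terms. Each term is the sum of a polynomial of degree at most $2n+2K$ over the intersection of two translated cells. Lemma EC.3 computes these terms, as well as the coefficients of the constraint. The Lagrange equations form a consistent rational linear system of polynomial size, and any solution represents $\pi_n$. ∎

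*Proof of Corollary 1.* Take $n$ to be a sufficiently large power of $C\log(1/(\delta\epsilon))$. Lemma EC.3 computes $\sum_{x\in A}f(x)\pi_n(x)$. By Theorem 1 and the tail bound in (A1), the error is at most $(n/\delta)^C\exp(-n^c)$. ∎

#### EC.1.1.1. Proof of Lemma EC.1.

Let $F=\{j:a_j\cdot u\ne0\}$. It contains some $j\le d$, so $nw\le Cs^K/\delta$. Put
$$
t=nw^2,\qquad \varrho=n^{3/4}w,\qquad B=\{x\in\mathbb Z^d:|x-z|\le3\varrho\}.
$$
Then
$$
t\delta^2\le Cs^{2K}/n\le1,\qquad s^{4K}t^{1/2}\le\varrho. \tag{EC.2}
$$
Within distance $5\varrho$ of $z$, we have $\delta|x|\le Cs^K$, and each $L_j$ with $j\in F$ has constant sign.

*Step 1: A translation-invariant chain.* Obtain $\tilde\sigma(x)$ from $\sigma(x)$ by freezing the signs indexed by $F$ at their values at $z$. Then $\tilde\sigma(x+u)=\tilde\sigma(x)$ on $\mathbb Z^d$, and $\tilde\sigma=\sigma$ within distance $5\varrho$ of $z$.

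Let $\bar G$ and $V$ be the matrices on $\mathbb Z^d$ with zero row sums whose off-diagonal entries are
$$
\bar G(x,x+\ell)=\bar q_\ell^{\tilde\sigma(x)},\qquad V(x,x+\ell)=\delta\, r_\ell^{\tilde\sigma(x)}(\delta x).
$$
Put $\Lambda=K|\mathcal L|+1$, $U=\Lambda I+\bar G$, and $\bar P=e^{-\Lambda}e^U$. The matrix $U$ is nonnegative with diagonal at least one, and the kernel $\bar P$ commutes with translation by $u$. For $J\in\{s,s^4\}$, define
$$
P_J=\bar P+e^{-\Lambda}\sum_{j\le J}\frac{(U+V)^j-U^j}{j!}.
$$
Its rows sum to one. By (EC.2), the true total jump rate is at most $\Lambda$ within distance $5\varrho$ of $z$. For $x\in B\cap S$, uniformization shows that both $P_J(x,\cdot)$ and the law of $X(1)$ started at $x$ dominate $e^{-\Lambda}\sum_{j\le J}(U+V)^j(x,\cdot)/j!$. Thus $P_J(x,\cdot)$ is a probability distribution, and
$$
\big\|P_J(x,\cdot)-\mathbb P_x(X(1)\in\cdot)\big\|_1\le Ce^{-J},\qquad x\in B\cap S. \tag{EC.3}
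$$

Now let $x\in B+\mathbb Zu$. By (3) and translation invariance, $|V|\le\eta U^K$ entrywise on all rows within $J$ jumps of $x$, where $\eta=C\delta(1+\delta|x|+\delta J)^K$. Hence, on row $x$,
$$
|(U+V)^j-U^j|\le\sum_{i=1}^j\binom ji\eta^iU^{j+(K-1)i}.
$$
We have $\binom ji\le J^i$ and $1/j!\le(KJ)^{(K-1)i}/(j+(K-1)i)!$. Summing over $j$ gives $P_J(x,y)=(1+\zeta_J(x,y))\bar P(x,y)$, with
$$
|\zeta_J(x,y)|\le\sum_{i=1}^J\big(\eta(KJ)^K\big)^i.
$$
Set $\zeta_J(x,y)=0$ if $\bar P(x,y)=0$ or $x\notin B+\mathbb Zu$. Using (EC.1) and (EC.2), we obtain three properties:

- **(a)** $|\zeta_J(x,y)|\le\delta s^C\le t^{-1/2}$ for $x\in B$.
- **(b)** $|\zeta_s(x,y)|\le e^{Cs^2}$ for $|x|\le e^s$.
- **(c)** $h\mapsto\zeta_s(x+hu,y+hu)$ is a polynomial of degree at most $Ks$.

*Step 2: Localization.* Start from the restriction of $\pi$ to $\{|x-z|\le2\varrho\}$. Let $\mathbb P$ be the resulting law of the true chain at integer times, and let $\bar{\mathbb P}$ be that of the $\bar P$-chain. Let $E$ be the event that $X_0,\dots,X_t\in B\cap S$. Apply (A2) with $s^4$ in place of $s$ at each time up to $t$. By (EC.2) and stationarity,
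$$
\mathbb P(E^c)\le te^{-s^4},\qquad \big|\pi(z+hu)-\mathbb P(E,\,X_t=z+hu)\big|\le te^{-s^4}\quad(|h|\le w). \tag{EC.4}
$$

Put $\theta=e^{-\Lambda}K^{-k_u}/k_u!$. Let $M$ be the set of $x$ for which some $y$ satisfies $\min\{\bar P(x,y),\bar P(x,y+u)\}\ge\theta$. This set is invariant under translation by $u$, and it contains $S_0\cap B$ by (A3). Let $E'\subset E$ require in addition that at least $t/s^{5K}$ of $X_0,\dots,X_{t-1}$ lie in $M$. Applying (A3) with $s^4$ on disjoint windows gives $\mathbb P(E'^c)\le2te^{-s^4}$.

We transfer this bound to $\bar{\mathbb P}$. Let $\tau$ be the exit time from $B\cap S$, and put
$$
D_J=\prod_{i<t\wedge\tau}\big(1+\zeta_J(X_i,X_{i+1})\big).
$$
By (EC.3), every event $A$ determined by the path up to $t\wedge\tau$ satisfies
$$
\big|\mathbb P(A)-\bar{\mathbb E}[D_J;A]\big|\le Cte^{-J}. \tag{EC.5}
$$
Under $\bar{\mathbb P}$ the variables $\zeta_J(X_i,X_{i+1})1\{i<\tau\}$ are martingale differences. Property (a) and the inequality $(1+\zeta)^{-1}\le1-\zeta+2\zeta^2$ give $\bar{\mathbb E}D_J^{-1}\le e^2$. Cauchy–Schwarz with $J=s^4$ now yields
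$$
\bar{\mathbb P}(E'^c)\le e\,\bar{\mathbb E}[D_J;E'^c]^{1/2}\le e^{-s^4/3}. \tag{EC.6}
$$

*Step 3: Truncating the likelihood ratio.* Take $J=s$ and write $\zeta_i=\zeta_s(X_i,X_{i+1})$. Let $I_k(j)$ be the $k$th elementary symmetric polynomial in the variables $\zeta_i1\{i<\tau\}$, $i<j$. Then
$$
D_s=\sum_kI_k(t),\qquad I_k(j)=\sum_{i<j}I_{k-1}(i)\,\zeta_i1\{i<\tau\}.
$$
Orthogonality of martingale differences, (a), and induction give $\bar{\mathbb E}I_k(j)^2\le\binom jk t^{-k}\le1/k!$ for $j\le t$. The terms with $k>s$ therefore have total $L^1$ norm at most $e^{-s}$. Define
$$
\Theta=\sum_{T\subset\{0,\dots,t-1\},\ |T|\le s}\ \prod_{i\in T}\zeta_i .
$$
From (EC.4) and (EC.5),
$$
\big|\pi(z+hu)-\bar{\mathbb E}[\Theta;\,E,\ X_t=z+hu]\big|\le Cte^{-s},\qquad |h|\le w. \tag{EC.7}
$$

*Step 4: Extracting fair coins.* For $x\in M$, choose $y(x)$ as in the definition of $M$, with $y(x+u)=y(x)+u$. Construct an auxiliary chain $X'$, with the initial measure of Step 2, as follows.

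- Outside $M$, it moves according to $\bar P$.
- If $X'_i=x\in M$, then with probability $2\theta$ the time $i$ is *marked* and $X'_{i+1}=y(x)$. Otherwise the chain moves according to the normalization of $\bar P(x,\cdot)-\theta1_{\{y(x),\,y(x)+u\}}$.

Attach an independent fair coin to each marked time. Let $H_i$ be the number of heads before time $i$. By translation invariance, $X_i=X'_i+H_iu$ has law $\bar{\mathbb P}$.

Let $\mathcal G$ be the event that $\max_{i\le t}|X'_i-z|\le3\varrho+t|u|$ and at least $\theta t/s^{5K}$ times before $t$ are marked. This event does not depend on the coins. The first requirement holds on $E$. By (EC.6) and Chernoff's bound for the marks,
$$
\bar{\mathbb P}(E^c)+\bar{\mathbb P}(\mathcal G^c)\le e^{-s^4/4}.
$$
On $E\cup\mathcal G$ all $|X_i|$ are at most $e^s$, so $|\Theta|\le(t+1)^se^{Cs^3}\le e^{Cs^3}$ by (b). We may therefore replace $E$ by $\mathcal G$ in (EC.7). It remains to approximate
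$$
g(h)=\bar{\mathbb E}[\Theta;\,\mathcal G,\ X_t=z+hu],\qquad h\in\mathbb Z.
$$

*Step 5: High-order differences.* Let $\Delta$ be the forward difference and put $R=s^4$. Fix a set $T$ in the sum defining $\Theta$, and condition on an outcome of $X'$ and the marks in $\mathcal G$.

The complement of $T$ consists of at most $s+1$ intervals. One of them contains $N\ge n^{3/4}w^2$ marked times. Condition also on all coins outside this interval. The number of heads inside it has the Binomial$(N,1/2)$ mass function $\beta_N$. It shifts the path after the interval by that multiple of $u$ and leaves the earlier path unchanged.

By (c), $\prod_{i\in T}\zeta_i$ is a polynomial $f$ in this number, of degree at most $Ks^2$. By (b), $|f|\le e^{Cs^3}$ on the integers in $[-R,N+R]$. The conditional contribution to $g$ is either zero or a translate of $f\beta_N$.

Fourier inversion gives, for $0\le k\le R$,
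$$
\|\Delta^k\beta_N\|_\infty\le\sup_\omega|2\sin\omega|^k|\cos\omega|^N\le\big(2\sqrt{R/N}\big)^k\le(2ew)^{-k}.
$$
In the product rule
$$
\Delta^R(f\beta_N)(h)=\sum_i\binom Ri\Delta^if(h)\,\Delta^{R-i}\beta_N(h+i),
$$
only $i\le Ks^2$ and $-R\le h\le N$ contribute. Since $w\le e^s$, the sum is at most $e^{Cs^3}(2ew)^{-R}$ in absolute value. Averaging, and then summing over the at most $e^{Cs^2}$ sets $T$, gives the same bound for $\|\Delta^Rg\|_\infty$.

Let $p$ be the Newton interpolation polynomial of $g$ of degree less than $R$, based at $-w$. On $[-w,w]$,
$$
|g-p|\le\binom{2w}{R}\|\Delta^Rg\|_\infty\le e^{Cs^3-s^4}.
$$
Together with (EC.7) and (EC.1), this proves the lemma. ∎

#### EC.1.1.2. Proof of Lemma EC.2.

Consider a cell that contains a point $x_0$ with $|x_0|\le s^K/\delta$. Relabel the forms so that $|L_j(x_0)|$ is nondecreasing in $j$. Let $j_1<\dots<j_d$ be the indices at which $a_j$ is not in the span of its predecessors.

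The Hermite normal form gives a basis $u_1,\dots,u_d$ of $\mathbb Z^d$ with $a_{j_k}\cdot u_i=0$ for $k<i$ and $a_{j_i}\cdot u_i\ne0$. We fix one such basis for each ordering of the forms, so only finitely many vectors $u_i$ arise. By the choice of the $j_i$,
$$
a_j\cdot u_i\ne0\quad\Longrightarrow\quad |L_j(x_0)|\ge|L_{j_i}(x_0)|. \tag{EC.8}
$$

Write a point of the cell as $x_0+\sum_ih_iu_i$. By (4) and forward substitution, $|h_i|\le w_i$, where $w_i=\lfloor C|L_{j_i}(x_0)|/n\rfloor$. Let $\Pi$ be the lattice parallelepiped defined by these inequalities. By (EC.8), every $x\in\Pi$ satisfies
$$
|L_j(x)-L_j(x_0)|\le C|L_j(x_0)|/n\le|L_j(x_0)|/2\quad\text{for all } j.
$$
Consequently $\Pi\subset S$ and $|x|\le2s^K/\delta$ on $\Pi$. Also, $|L_j(x)|\ge nw_i/C$ whenever $a_j\cdot u_i\ne0$. Lemma EC.1 thus applies to every line of $\Pi$ in a direction $u_i$ with $w_i\ge1$.

Let $\mathcal P_i$ be the orthogonal projection in $\ell^2(\Pi)$ onto the functions that are polynomials of degree less than $s^4$ in $h_i$. Then $\|\pi-\mathcal P_i\pi\|_2\le|\Pi|^{1/2}e^{-s/2}$, trivially so if $w_i=0$. The projections commute and are contractions. Hence $\mathcal P_1\cdots\mathcal P_d\pi$ is a polynomial of degree at most $ds^4\le n$, and it is within $d|\Pi|^{1/2}e^{-s/2}$ of $\pi$ on $\Pi$.

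Let $\varphi$ equal this polynomial on the cell, and let it vanish on cells that contain no such $x_0$. By (A1), $\|\varphi-\pi\|_1\le(n/\delta)^Ce^{-s/2}+e^{-s}\le e^{-s/3}$. ∎

### EC.1.2. Proof of Theorem 2

We use the following form of Bernstein's inequality here and below. If $\xi$ is a compensated sum of bounded jumps whose total intensity is at most $\kappa$, then
$$
\mathbb P(\xi^*(t)>a)\le C\exp\big(-ca^2/(\kappa t+a)\big). \tag{EC.9}
$$

A Turing machine that uses space $b$ can be simulated by a counter machine whose counters are at most $2^{O(b)}$ (Fischer et al. 1968). Fix a machine with $k$ counters that decides a PSPACE-complete language in this way. Its input is an integer $I$ in the first counter. Its running time and counters are bounded by a large even integer $M$, with $\log M$ polynomial in the input length. Assume $\varepsilon\le1/2$, and put
$$
U=M^{\lceil3/\varepsilon\rceil},\qquad v=M^4/U,\qquad N=1/\delta=M^2U,\qquad \vartheta=(2N+1)^{k+1}.
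$$

*The chain.* The first coordinate is a control state with finitely many values. The others are a clock $y_0$ and registers $y_1,\dots,y_k$, all in $[-N,N]$. Unless frozen, each $y_i$ steps up and down at unit rate, with steps out of the interval suppressed. The control acts as follows.

- *Adding $\pm1$ to counter $i$* uses two control states. In the first, $y_0$ has an extra upward rate $v$ and target $U$, and $y_i$ has an extra rate $v$ in direction $\pm$. In the second, $y_0$ has an extra downward rate $v$ and target $0$. When $y_0$ is at its target, it is frozen, the extra rates are off, and the control advances at rate one.
- *A zero test* branches at rate one according to the sign of $y_i-U/2$. The clock is frozen if it equals $0$.
- *Halting states* do not advance. The accepting one has control value $1$.
- *A reset state* is entered from every other control state at rate $\vartheta^{-3}$. Let $o$ be the reset state with $y=(0,IU,0,\dots,0)$. At $o$ all coordinates are frozen, and the first instruction starts at rate one.

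These rates have the form (2) with $r=0$, a fixed list of vectors $a_j$, and data of polynomial length.

*The hypotheses.* A walk with unit edge rates on a connected graph with $\vartheta$ vertices has mean hitting times at most $\vartheta^2$. Hence $\mathbb E_x\tau_o\le\vartheta^3+\vartheta^2$, which gives (A1). Condition (A3) holds with $S_0=S$, because a coordinate far from all its thresholds is never frozen.

Away from the walls, each coordinate has drift at most $v$ in absolute value. Considering its last visit to its initial value shows that its displacement is at most $\min\{2N,vt\}+2\xi^*(t)$, where $\xi$ is the martingale part of $y$. Since $Nv=M^6\le N^{2\varepsilon}$,
$$
\min\{2N,vt\}\le2(Nv)^{1/2+\varepsilon}N^{-2\varepsilon}t^{1/2+\varepsilon}\le2t^{1/2+\varepsilon}.
$$
Now (EC.9) gives the modified (A2).

*The simulation.* Start the program from $o$ without resets, and put $T=10MU/v\le\vartheta$. By Doob's and Markov's inequalities, with probability at least $1-C/M$ we have $\xi^*(T)\le U/(10M)$ and the first $2M$ control delays total at most $M^2$.

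On this event, argue by induction over the instructions. Each passage of the clock takes a time $\tau$ with $|v\tau-U|\le2\xi^*(T)$. After each instruction, $y_i$ differs from $U$ times the true counter by at most $(2M+1)\xi^*(T)<U/2$. No wall is reached, every test is correct, and the correct halting state is entered by time $T$.

With resets, a cycle from $o$ to $o$ has mean length at most $1+\vartheta^3+\vartheta^2$. Its mean time in the correct halting state is at least $(1-C/M)\vartheta^3e^{-T/\vartheta^3}$. For large $M$, that state has stationary probability above $0.9$. An estimate of $\pi(x_1=1)$ within $1/4$ therefore decides the language. ∎

### EC.1.3. A Criterion for (A1)

The next lemma is a quantitative form of the usual fluid-stability argument.

**Lemma EC.4.** *Let $c|x|\le\psi(x)\le C|x|$ on $S$, and suppose the jumps that increase $|X|$ have total rate at most $C$. Suppose that, for a constant $m_0\ge1$:*

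*(i) For every $m\ge m_0$ there is a time $t(m)\le Cm/\delta$ such that*
$$
\mathbb P_x\big(\psi(X(t(m)))>m/2\big)\le\min\{1-c,\,Ce^{-c\delta m}\}\quad\text{whenever }\psi(x)\le m.
$$

*(ii) Some state $o$ is hit within unit time, with probability at least $c$, from every $x$ with $\psi(x)\le m_0$.*

*Then (A1) holds, and $\pi(\psi>m)\le Ce^{-c\delta m}$.*

*Proof.* The growth assumption gives nonexplosion and $\mathbb E_x\psi(X(t))^2\le C(1+\psi(x)+t)^2$. Let $m_1$ be a large multiple of $\delta^{-2}$. For $m=\psi(x)\ge m_1$, Cauchy–Schwarz and (i) give $\mathbb E_x\psi(X(t(m)))\le3m/4$. Iterating shows that the mean time to reach $\{\psi\le m_1\}$ is at most $C\psi(x)/\delta$.

From that set, $O(\log(1/\delta))$ applications of (i), followed by (ii), reach $o$ within time $C\delta^{-3}$ with probability at least $\delta^C$. The mean time spent on one attempt and on the return to $\{\psi\le m_1\}$ is at most $C\delta^{-4}$. Repeated attempts give the hitting-time bound.

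Stationarity and (i) give $\pi(\psi>m/2)\le\pi(\psi>m)+Ce^{-c\delta m}$. Summing over dyadic multiples of $m$ gives the tail bound. ∎

For $m\le C/\delta$ we verify (i) by *tilting*. Suppose we multiply the jump rates by predictable factors $1+O(1/m)$ for a time $O(m^2)$, while the total rate is bounded. The likelihood ratio then has bounded second moment. By Cauchy–Schwarz, an event of probability at least $1/2$ after tilting had probability at least $c$ before.

## EC.2. Companion for the Many-Server Model

*Proof of Proposition 1.* The rates have the form (2), with data that depend only on the signs of $Q$ and $N-\mathbf 1\cdot Z$. Arrivals and service transitions are strong.

When $Q>0$, an abandonment is imitated by running a customer in service to completion and moving the next customer to the vacated phase. This gives (3). Arrivals and service transitions can likewise add a customer, remove one, or change one customer's phase. So states at bounded distance are joined by boundedly many strong jumps. This gives (A3) with $S_0=S$ and, for large $N$, condition (ii) of Lemma EC.4 with $o=0$.

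Put $y=Z-z^*+pQ$. Then $Q=(\mathbf 1\cdot y)^+$, and $x\mapsto y$ is bi-Lipschitz on $S$. We take $\psi=\|y\|$. The drift of $y$ is $N^{-1}b(y)+O(\delta)$, where
$$
b(y)=-Rg-\alpha pQ,\qquad g=y-pQ.
$$

*The fluid model.* Stability of this drift was studied by Dieker and Gao (2013). We give a short argument for what we need. Along $\dot y=b(y)$, for almost every time,
$$
\dot g=-Rg+p\,(\mathbf 1\cdot Rg)\,1\{\mathbf 1\cdot y\ge0\},\qquad \dot Q\le-\alpha Q+C\|g\|_1.
$$
The first equation is the forward equation of the phase process that, on completing service, is killed if $\mathbf 1\cdot y<0$ and restarted otherwise. Thus $\|g\|_1$ is nonincreasing.

It decreases strictly over any interval that begins with $g\ne0$. Indeed, either killing acts on a subinterval, or $\mathbf 1\cdot g=0$ and the restarted process is irreducible. It follows that $\sup_t\|y(t)\|\le C\|y(0)\|$, and LaSalle's principle gives $g\to0$ and then $y\to0$. By homogeneity and compactness of the unit sphere, there is a $T$ with $\|y(T)\|\le\|y(0)\|/4$ for every solution.

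*Condition (i).* Let $\|y(0)\|\le m$, and let $\xi$ be the martingale part of $y$. By Gronwall's inequality, the chain stays within $C(1/\delta+\xi^*)$ of the time-changed fluid solution up to time $TN$.

Suppose first that $\delta m$ exceeds a large constant $C_1$. Until $\xi^*$ reaches a small multiple of $m$, the total rate is at most $C(1+m/N)$. Then (EC.9) bounds the probability of $\|y(TN)\|>m/2$ by $C\exp(-cm^2/(N+m))\le Ce^{-c\delta m}$.

Now let $m_0\le m\le C_1/\delta$. On $\{\|y\|\le2m\}$, the drift $\tilde b$ of $y$ is $O(1/m)$. Its infinitesimal covariance $\Gamma$ is uniformly positive definite, because the strong jumps of $y$ span the space in every regime. Put $t=\eta m^2$. Until the chain leaves this set, multiply the rate of each jump $\Delta y$ by
$$
1+\Delta y\cdot\Gamma^{-1}\big(-y(0)/t-\tilde b\big).
$$
The new drift is $-y(0)/t$. For small $\eta$ and large $m_0$, Doob's inequality shows that the new martingale part stays below $m/2$ in norm with probability at least $1/2$. In that case $\|y(t)\|\le m/2$. Tilting gives (i), and Lemma EC.4 gives (A1).

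*Condition (A2).* In steady state, $|X|\le Cs^2/\delta$ throughout $[0,\delta^{-2}]$ except with probability $C\delta^{-2}e^{-cs^2}$. While this holds, the drift of $y$ is $O(s^2\delta)$ and the total rate is $O(s^2)$. By (EC.9), for $1\le t\le\delta^{-2}$ we have $|X(t)-X(0)|\le Cs^3\sqrt t$ except with probability $C\delta^{-2}e^{-cs^2}$. Enlarging $K$ gives (A2). ∎

## EC.3. Companion for the MaxWeight Model

*Proof of Proposition 2.* The rates depend only on the signs of the $x_i$ and of the $x\cdot(\omega(\mu)-\omega(\mu'))$, so (2) holds with $r=0$. Arrivals lead from $x$ to both $x+u^-$ and $x+u^+$, which gives (A3) with $S_0=S$. They also give (ii) of Lemma EC.4, with $o=\lceil m_0\rceil\mathbf 1$.

The remaining estimates follow the drift method of Eryilmaz and Srikant (2012). Put $\Phi(x)=\max_\mu x\cdot(\omega(\mu)-\lambda)$, which is nonnegative on $\mathbb R^d_+$. Its zero set $\mathcal K$ in $\mathbb R^d_+$ is a polyhedral cone. By the error bound of Hoffman (1952), $\Phi(x)\ge c\operatorname{dist}(x,\mathcal K)$ on $\mathbb R^d_+$.

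For $z\in\mathcal K$, every schedule has $z\cdot(\omega(\mu)-\lambda)\le0$. Concavity of the square root then gives
$$
(G\|\cdot-z\|)(x)\le\frac{-\Phi(x)-\delta\lambda\cdot(x-z)+C}{\|x-z\|}. \tag{EC.10}
$$
Suppose $f$ is 1-Lipschitz and $Gf\le\kappa$ on $\{f>a\}$. Let $\xi$ be the martingale part of $f(X)$. Considering the last visit to $\{f\le a\}$ gives
$$
f(X(t))\le\max\{f(X(0))+\kappa t,\ a+C+\kappa^+t\}+2\xi^*(t). \tag{EC.11}
$$
We combine (EC.9)–(EC.11) three times.

First take $f=\psi=\|x\|$, with $\kappa=-c\delta$ and $a=C/\delta$. This gives (i), with failure probability at most $1/2$, when $\delta m$ exceeds a constant $C_1$. For $m_0\le m\le C_1/\delta$, tilt the arrival rates to those with parameter $C_1/m$ in place of $\delta$. Lemma EC.4 gives (A1).

Next take $f=\operatorname{dist}(\cdot,\mathcal K)$. Use (EC.10) with $z$ the projection of $x$. For small $\delta_0$, we may take $\kappa=-c$ and $a=C$. So $f$ falls from at most $m$ to at most $m/2$ in time $Cm$, except with probability $Ce^{-cm}$. The dyadic argument in Lemma EC.4 gives $\pi(f>m)\le Ce^{-cm}$.

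Finally, start in steady state and let $z$ be the projection of $X(0)$. For $1\le t\le\delta^{-2}$, take $f=\|\cdot-z\|$, $a=\sqrt t$, and $\kappa=C/\sqrt t$. Except with probability $Ce^{-cs^2}$, both $X(0)$ and $X(t)$ lie within $Cs^2\sqrt t$ of $z$. This gives (A2). ∎

## EC.4. Companion for the Priority Network Model

We use the oscillation inequality of Williams (1998, Theorem 5.1). Let $\tilde R$ be completely-$\mathcal S$, and let $z=\chi+\tilde Ry\ge0$, where the paths are right-continuous with left limits, $y$ is nondecreasing, and $y_k$ increases only when $z_k=0$. Then on any interval the oscillations of $y$ and $z$ are at most $C$ times that of $\chi$.

*Proof of Proposition 3.* The rates depend only on the signs of the coordinates, so (2) holds with $r=0$.

*High-priority classes.* There is an $\eta\in(0,1]$ such that
$$
\delta\le\eta,\quad |X_{\mathsf H}(0)|\le m,\quad \xi^*(T_0m)\le\eta m\quad\Longrightarrow\quad|X_{\mathsf H}(T_0m)|\le m/2. \tag{EC.12}
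$$
Otherwise, take counterexamples with $\eta\to0$ and rescale them to $m=1$. Initial coordinates above a large constant can be lowered to that constant, since they stay positive on $[0,T_0]$. The allocations $T$ are 1-Lipschitz, so a subsequence converges to a fluid solution that violates (B1).

By (EC.9), the condition on $\xi$ in (EC.12) fails with probability at most $Ce^{-cm}$. When it holds, $X$ moves by at most $Cm$ during the interval.

*Low-priority classes.* Eliminating $Y_{\mathsf H}$ from (6) gives
$$
X_{\mathsf L}(t)=X_{\mathsf L}(0)+\chi(t)+\tilde R\,(Y_{\mathsf L}(t)-\delta t\mathbf 1), \tag{EC.13}
$$
where $\chi=\xi_{\mathsf L}+R_{\mathsf{LH}}R_{\mathsf{HH}}^{-1}(X_{\mathsf H}-X_{\mathsf H}(0)-\xi_{\mathsf H})$. For each $\varepsilon>0$ there is an $\eta'>0$ such that
$$
|X_{\mathsf L}(0)|\le M,\quad \chi^*(T_0M/\delta)\le\eta'M\quad\Longrightarrow\quad|X_{\mathsf L}(T_0M/\delta)|\le\varepsilon M. \tag{EC.14}
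$$
To see this, rescale space by $M$ and time by $M/\delta$. By the oscillation inequality, counterexamples with $\eta'\to0$ would be asymptotically equicontinuous. A subsequential limit would violate (B3).

*Condition (A1).* Take $\psi=|x|$, and let $|X(0)|\le m$ with $\delta m$ large. Apply (EC.12) a fixed number $j$ of times, at levels $m,m/2,\dots$. Afterwards $|X_{\mathsf H}|\le2^{-j}m$ and $|X_{\mathsf L}|\le M=C_2m$, where $C_2$ does not depend on $j$.

Restart the clock. Another $O(2^j/\delta)$ applications at level $2^{-j}m$ keep $|X_{\mathsf H}|\le C2^{-j}m$ for time $T_0M/\delta$. For $j$ large, (EC.14) with $\varepsilon=1/(2C_2)$ then gives $|X|\le m/2$, unless $\xi^*(T_0M/\delta)>cm$. The total failure probability is at most $C\delta^{-1}e^{-cm}+Ce^{-c\delta m}\le Ce^{-c\delta m}$.

For smaller $m$, tilt the arrival rates as in Section EC.3. This proves (i). Routing every job along a shortest path to the exit gives (ii) with $o=0$. Thus (A1) holds. The dyadic argument applied to (EC.12) also gives $\pi(|x_{\mathsf H}|>m)\le Ce^{-cm}$.

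*Condition (A2).* Let $1\le t\le\delta^{-2}$. Except with probability $C\delta^{-2}e^{-cs^2}$, the stationary chain has $|X_{\mathsf H}|\le Cs^2$ on $[0,t]$ and $\xi^*(t)\le s^2\sqrt t$. Apply the oscillation inequality to (EC.13), noting that $\delta t\le\sqrt t$.

*Condition (A3).* Let $S_0=\{x:x_{\mathsf H}=0\}$. From $|X_{\mathsf H}|\le s^2$, repeated use of (EC.12) reaches a fixed level within time $Cs^2$ with probability at least $1/2$. Boundedly many service completions then empty the high-priority classes. So $S_0$ is occupied at an integer time before $Cs^2$ with probability at least $c$. Making $\lceil s^2\rceil$ successive attempts and using the stationary tail bound for $X_{\mathsf H}$ gives the first part of (A3).

At $x\in S_0$, only vectors $u$ supported on $\mathsf L$ need be considered. An arrival followed by service completions along a route adds one job to any chosen class in $\mathsf L$. Each class on the route is in service when needed, because no other high-priority job is present. Hence $x+u^-$ and $x+u^+$ are both reachable by boundedly many strong jumps.

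*First-buffer-first-served lines.* Here $A$ and $I-P^T$ are lower triangular with unit diagonal. So $R$ and $\tilde R$ are lower triangular with positive diagonal, which gives (B2).

For (B1), suppose that after some time $\dot Y_j=\beta_j$ for all $j<k$. Then $X_k$ is a one-dimensional reflection with drift $-R_{kk}\beta_k$. If $k\in\mathsf L$, then $\beta_k=0$ and $\dot Y_k=0$. If $k\in\mathsf H$, then $\beta_k>0$ and $X_k(t)\le1+Ct$. So $X_k$ empties in bounded time, stays empty, and has $\dot Y_k=\beta_k$ thereafter. Induction on $k$ gives (B1), and the same induction for $\tilde R$ gives (B3). ∎
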